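\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\A}{\mathsf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\DeclareMathOperator{\Odd}{Odd}
\DeclareMathOperator{\Rot}{Rot}

\title{Every stabilizer state without Bell pairs has a self-test\\ with constant robustness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
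A game played by $n$ non-communicating players is a self-test for an $n$-qubit state if every nearly optimal strategy uses a state from which the target can nearly be extracted by local operations. McKague proved in 2010 that graph states have self-tests, but his error bounds grow polynomially with $n$. We show that the dependence on $n$ can be removed. For every stabilizer state that has no Bell pair as a tensor factor, we construct a game with one-bit questions and one-bit answers that is won with certainty by measuring this state. Any strategy that loses with probability $\varepsilon$ yields the state with fidelity at least $1-10^7\varepsilon$. Consequently, such a state can be certified with untrusted devices from a number of copies that does not depend on $n$. A restriction on Bell pairs is necessary: if there are $k$ of them, then in every game the fidelity can drop to $1/2$ while the winning probability changes by at most $1/(2\sqrt k)$.
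\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{game} with a set $V$ of $n$ players, a referee sends a random question to each player. The players answer without communicating, and the referee decides from the questions and answers whether they win. A \emph{strategy} consists of a state $\rho$ on a tensor product $\bigotimes_{v\in V}H_v$ of finite-dimensional Hilbert spaces and, for each player $v$ and each question, a measurement on $H_v$. For a pure state $\xi$ of $n$ qubits, the \emph{extractability} of $\xi$ from $\rho$ is
\[
\Xi(\rho,\xi)=\max\ \bra\xi\Bigl(\bigotimes_{v\in V}\Lambda_v\Bigr)(\rho)\ket\xi,
\]
where the maximum is over all quantum channels $\Lambda_v$ from $H_v$ to one qubit. The game is a \emph{robust self-test} for $\xi$ if $\Xi(\rho,\xi)$ is close to $1$ for every nearly optimal strategy. Self-testing goes back to Mayers and Yao~\cite{MY}; see~\cite{SB} for a survey.

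We consider \emph{stabilizer states}, that is, common eigenvectors of $n$ independent commuting Pauli operators. Up to single-qubit unitaries these are the graph states. McKague~\cite{McK} gave robust self-tests for the states of all connected graphs, with error bounds that grow polynomially with $n$. Hayashi and Hajdu\v sek~\cite{HH} self-tested the graph states used in measurement-based computation from $O(n^4\log n)$ copies. Baccari, Augusiak, \v Supi\'c, Tura and Ac\'in~\cite{BASTA} found Bell inequalities with two settings per player that self-test all connected graph states, and computed their robustness numerically for small $n$. Recently, Liu, Huber, Du, Zhang and Ma~\cite{LHDZM} self-tested almost all $n$-qubit states from polynomially many samples, with the help of auxiliary parties.

This leaves the problem of whether the robustness for graph states has to deteriorate with $n$. It does so whenever the referee checks a bounded number of the standard stabilizer generators at a time. Indeed, dephasing a suitable qubit then halves the extractability and is noticed with probability $O(1/n)$. Bounds independent of $n$ are known in two neighbouring settings. Natarajan and Vidick~\cite{NV} obtained one for $n$ Bell pairs shared by \emph{two} players, each of whom can measure $n$ qubits jointly. With \emph{trusted} measurements, Pallister, Linden and Montanaro~\cite{PLM} verified every stabilizer state from a number of copies independent of $n$; the optimal constant was conjectured in~\cite{DHZ} and established in~\cite{Opt}. To our knowledge, no such bound was known for general graph states with one untrusted player per qubit. (For GHZ states the Bell operator can be diagonalised explicitly, see~\cite{MS,Kan}, and we claim no novelty in that case.)

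Theorem~\ref{thm:main} solves this problem. A \emph{Bell pair} of a stabilizer state is an entangled tensor factor on exactly two qubits.

\begin{theorem}\label{thm:main}
Let $\xi$ be a stabilizer state of $n$ qubits without Bell pairs. Then there is an $n$-player game with one-bit questions and one-bit answers that has the following properties.
\begin{itemize}
\item[\textup{(i)}] The players win with certainty by sharing $\xi$ and making Pauli measurements.
\item[\textup{(ii)}] If a strategy with state $\rho$ loses with probability $\varepsilon$, then $\Xi(\rho,\xi)\ge1-10^7\varepsilon$.
\end{itemize}
\end{theorem}

In particular, the theorem applies to the state of every connected graph with at least three vertices. A linear bound of this kind gives a certification procedure, as in~\cite{GSD}.

\begin{corollary}\label{cor:copies}
Let $0<\lambda,\delta<1$. Suppose that the game of Theorem~\ref{thm:main} is played in $N\ge10^7\lambda^{-1}\ln(1/\delta)$ independent rounds, with possibly different strategies whose average extractability is at most $1-\lambda$. Then all rounds are won with probability at most $\delta$.
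\end{corollary}

For entangled $\xi$ and $\lambda\le1/4$, no game that accepts $\xi$ with certainty improves on this by more than a constant factor. Indeed, a source that emits $\xi$ with probability $1-2\lambda$, and a product state otherwise, has extractability at most $1-\lambda$ and passes $N$ rounds with probability at least $(1-2\lambda)^N$.

Many Bell pairs are an obstruction, even if more questions are allowed and the intended strategy is permitted to lose.

\begin{theorem}\label{thm:bell}
Let $\xi$ be a stabilizer state with $k\ge1$ Bell pairs. Consider any game with finitely many questions and answers, and any strategy in which the players share $\xi$ and measure their qubits in orthonormal bases. Then there is a strategy with $\Xi(\rho,\xi)\le1/2$ whose winning probability differs from that of the given one by at most $1/(2\sqrt k)$.
\end{theorem}

Our games have a simple description. A set $S$ of vertices of a graph $G$ is \emph{even} if all degrees in $G[S]$ are even. Let $e(S)$ be the number of edges of $G[S]$, and let $\Odd(S)$ be the set of vertices of $G$ with an odd number of neighbours in $S$. In an \emph{even set game} on $G$, the players are the vertices. The referee draws an even set $S$ from a fixed distribution and tells each player $v$ whether $v\in S$. The players answer with signs, and they win if the product of the signs over $S\cup\Odd(S)$ is $(-1)^{e(S)}$.

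A \emph{projective} strategy for this game is given by a unit vector $\Psi\in H_0\otimes\bigotimes_vH_v$, where $H_0$ belongs to no player, and Hermitian involutions $A_v$ and $B_v$ on $H_v$. Player $v$ measures $A_v$ if $v\in S$ and $B_v$ otherwise. We write $A_P=\prod_{v\in P}A_v$, and similarly for other families of operators.

Call a graph \emph{admissible} if it is $K_3$, or if it is connected, contains a triangle, and each of its vertices of degree at most two has a neighbour of degree at least three. A \emph{twin class} is a maximal set of vertices with the same closed neighbourhood. For admissible graphs we certify the measurements as well as the graph state $\ket G$. Here $X$, $Y$ and $Z$ denote the Pauli matrices.

\begin{theorem}\label{thm:graph}
Every admissible graph $G$ has an even set game with the following property. For every projective strategy that loses with probability $\varepsilon$, there are isometries $\Phi_v\colon H_v\to\CC^2\otimes H'_v$ such that $\Phi=\bigotimes_v\Phi_v$ satisfies
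\[
\|(\bra G\otimes I)\Phi\Psi\|^2\ge1-10^7\varepsilon
\qquad\text{and}\qquad
\|\Phi A_PB_Q\Psi-X_PZ_Q\Phi\Psi\|^2\le4\cdot10^7\,t\varepsilon
\]
whenever $t\ge1$, the sets $P$ and $Q$ are disjoint, and $P\cup Q$ has at most $t$ vertices in each twin class.
\end{theorem}

Our starting point is an idea from extremal graph theory. To answer a question of Scott on odd induced subgraphs, Ai, Guo, Gutin and Zhou~\cite{AGGZ} used local complementations to build a random even set on which every non-trivial parity has bias at most $1/3$. The even sets correspond exactly to the stabilizers of $\ket G$ that contain no factor $Y$. Their distribution is therefore a test with two settings per player that, with trusted devices, detects every error with probability at least $1/3$.

For untrusted devices, Jordan's lemma reduces the problem to qubits whose two observables are misaligned by unknown angles. We have to bound the \emph{sum} of the squares of these angles, and each relation used for this may involve only a bounded number of winning conditions. As in~\cite{McK}, commutators of winning conditions give relations between the angles. We combine sixteen commutators, using Gallai's partition theorem, into a relation in which the angles are switched on and off independently. It forces the two observables of all players simultaneously to nearly commute or nearly anticommute. The random even set then allows us to round all angles at once and to show that all players are of the same kind. A triangle excludes the commuting kind.

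Section~\ref{sec:prelim} collects the tools that we need. The game is defined in Section~\ref{sec:game} and analysed for qubits in Section~\ref{sec:angles}. The results stated above are proved in Section~\ref{sec:proof}, and we end with some remarks and a question in Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a finite simple graph with vertex set $V$ and adjacency matrix $\A$ over $\F$. We write $N(v)$ for the neighbourhood of $v$ and $\one_S$ for the indicator vector of $S$, read over $\F$ or over $\RR$ as the context requires. Thus $\A\one_S=\one_{\Odd(S)}$, and $S$ is even if and only if $S\cap\Odd(S)=\emptyset$. An even set of an induced subgraph of $G$ is also even in $G$. Products of real vectors are taken coordinatewise. A \emph{uniform} subset of a set is one chosen with equal probability from all its subsets.

We use two results on even sets. The first is due to Gallai.

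\begin{theorem}[{see~\cite[Problem~5.17]{Lovasz}}]\label{thm:gallai}
Every set $R\subseteq V$ is the union of two disjoint even sets $R'$ and $R''$.
\end{theorem}

We fix one such partition for every $R$.

\begin{theorem}[{\cite[Lemma~3.3]{AGGZ}}]\label{thm:law}
For every graph $G$ there is a probability distribution $\mu_G$ on its even sets such that a set $S$ with this distribution has the following properties.
\begin{itemize}
\item[\textup{(a)}] $\Pr(v\in S)=1/3$ for every $v\in V$.
\item[\textup{(b)}] $1/3\le\Pr(|S\cap U|\text{ is odd})\le2/3$ for every non-empty $U\subseteq V$.
\end{itemize}
\end{theorem}

The operators $K_v=X_vZ_{N(v)}$, $v\in V$, are commuting involutions on $(\CC^2)^{\otimes V}$. The \emph{graph state} $\ket G$ is the unit vector, unique up to a phase, that is fixed by all of them. For $S\subseteq V$, moving the factors $X$ to the left gives
\begin{equation}\label{eq:KS}
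K_S:=\prod_{v\in S}K_v=(-1)^{e(S)}X_SZ_{\Odd(S)}.
\end{equation}
Hence every even set game is won with certainty by the strategy $\Psi=\ket G$, $A_v=X$, $B_v=Z$.

A \emph{local complementation} at $v$ exchanges the edges and non-edges inside $N(v)$. It preserves the vertex sets of the components. A \emph{local Clifford unitary} is a tensor product of single-qubit unitaries, each of which permutes $\pm X,\pm Y,\pm Z$ by conjugation. The following facts can be found in~\cite{HEB,VDD}.
\begin{itemize}
\item[(G1)] Every stabilizer state is the image of a graph state under a local Clifford unitary.
\item[(G2)] A local complementation changes $\ket G$ by a local Clifford unitary.
\item[(G3)] The state $\ket G$ is the tensor product of the states of the components of $G$, and its Bell pairs correspond to the components with two vertices.
\end{itemize}

\begin{lemma}\label{lem:admissible}
Every connected graph with at least three vertices can be made admissible by local complementations.
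\end{lemma}

\begin{proof}
Apply local complementations for as long as one of them increases the number of edges. In the resulting graph $G$, at least half of the pairs in each neighbourhood are edges. So every vertex of degree at least two lies in a triangle, and $G$ has such a vertex.

Suppose that $G\ne K_3$. As $G$ is connected, every triangle contains a vertex of degree at least three. Hence every vertex of degree two has a neighbour of degree at least three. The neighbour of a vertex $v$ of degree one lies in a triangle, which avoids $v$, and so it also has degree at least three.
\end{proof}

For a real number $\alpha$, define the Hermitian involutions
\[
X^\alpha=Xe^{-i\alpha Y}=X\cos\alpha+Z\sin\alpha,\qquad
Z^\alpha=Ze^{i\alpha Y}=Z\cos\alpha+X\sin\alpha.
\]
Since $X^\alpha Z^\alpha=-iYe^{2i\alpha Y}$, we have
\begin{equation}\label{eq:square}
(X^\alpha Z^\alpha)^2=-e^{4i\alpha Y}\qquad\text{and}\qquad(Z^\alpha X^\alpha)^2=-e^{-4i\alpha Y}.
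\end{equation}
The two observables anticommute for $\alpha=0$, while $Z^\alpha=\pm X^\alpha$ for $\alpha=\pm\pi/4$. The next lemma is the usual reduction to qubits; see~\cite{MS,SB}.

\begin{lemma}\label{lem:jordan}
Let $A$ and $B$ be Hermitian involutions on a finite-dimensional Hilbert space $H$. Then there are $\alpha_1,\dots,\alpha_m\in[-\pi/4,\pi/4]$ and an isometry $\Phi\colon H\to\CC^2\otimes\CC^m$ such that
\[
\Phi A=\Bigl(\sum_jX^{\alpha_j}\otimes\ket j\bra j\Bigr)\Phi
\qquad\text{and}\qquad
\Phi B=\Bigl(\sum_jZ^{\alpha_j}\otimes\ket j\bra j\Bigr)\Phi.
\]
\end{lemma}

\begin{proof}
By Jordan's lemma, $H$ is an orthogonal sum of irreducible common invariant subspaces of dimension at most two. We map the $j$th of them into $\CC^2\otimes\ket j$. On a subspace of dimension two, $A$ and $B$ are traceless and are determined up to unitary equivalence by $\operatorname{tr}(AB)\in[-2,2]$. We choose $\alpha_j$ so that this trace equals $\operatorname{tr}(X^{\alpha_j}Z^{\alpha_j})=2\sin2\alpha_j$. On a subspace of dimension one, $A$ and $B$ are signs $a$ and $b$. We then take $\alpha_j=ab\pi/4$ and map the subspace to the $a$-eigenspace of $X^{\alpha_j}$.
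\end{proof}

Finally, we record an elementary inequality. Let $\delta_v\in[-\pi/8,\pi/8]$ for $v$ in a finite set $W$, let $s=\sum_{v\in W}\delta_v^2$, and let $J$ be a random subset of $W$ that contains each element with probability at least $p$. Then
\begin{equation}\label{eq:cos}
\EE\Bigl(1-\prod_{v\in J}\cos4\delta_v\Bigr)\ge p\,(1-e^{-8s}).
\end{equation}
Indeed, $0\le\cos x\le e^{-x^2/2}$ for $|x|\le\pi/2$, and by concavity $s(1-e^{-8t})\ge t(1-e^{-8s})$ for $t=\sum_{v\in J}\delta_v^2\in[0,s]$.

\section{A game on even sets}\label{sec:game}

We first derive two consequences of Theorem~\ref{thm:law}. We regard the subsets of $V$ as a group under symmetric difference.

\begin{lemma}\label{lem:gap}
Let $S\mapsto\tau_S$ be a unitary representation of this group, let $\varphi$ be a vector, and let $\bar\varphi$ be its orthogonal projection onto the invariant vectors. If $S$ has distribution $\mu_G$, then
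\[
\EE\|\tau_S\varphi-\varphi\|^2\ge\tfrac43\|\varphi-\bar\varphi\|^2.
\]
\end{lemma}

\begin{proof}
There is an orthogonal decomposition $\varphi=\sum_{U\subseteq V}\varphi_U$ with $\tau_S\varphi_U=(-1)^{|S\cap U|}\varphi_U$, and $\varphi_\emptyset=\bar\varphi$. The left-hand side equals $4\sum_U\Pr(|S\cap U|\text{ is odd})\|\varphi_U\|^2$, so the lemma follows from Theorem~\ref{thm:law}(b).
\end{proof}

For an even set $S$, let $\eta_S=\one_S-\one_{\Odd(S)}\in\{-1,0,1\}^V$. The next lemma makes use of the exact constant in Theorem~\ref{thm:law}(b).

\begin{lemma}\label{lem:twins}
Let $C$ be a twin class and let $c\in\RR^C$. If $S$ has distribution $\mu_G$, then
\[
\EE\Bigl(\sum_{v\in C}\eta_S(v)c_v\Bigr)^2\le\frac43\sum_{v\in C}c_v^2.
\]
\end{lemma}

\begin{proof}
Let $U$ be the common closed neighbourhood of the vertices of $C$, and let $E$ be the event that $|S\cap U|$ is even. If $E$ occurs, then $C$ is disjoint from $S\cup\Odd(S)$, and otherwise $C$ is contained in this set. Hence, for distinct $u,v\in C$,
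\[
\eta_S(u)\eta_S(v)=(-1)^{|S\cap\{u,v\}|}-\one_E\qquad\text{and}\qquad\eta_S(v)^2=1-\one_E.
\]
By Theorem~\ref{thm:law}(b), the positive semidefinite matrix $\Gamma=(\EE\,\eta_S(u)\eta_S(v))_{u,v\in C}$ has off-diagonal entries at most $1/3-1/3=0$ and diagonal entries at most $2/3$. Writing $|c|$ for the vector of absolute values, we obtain
\[
c^\top\Gamma c\le c^\top\Gamma c+|c|^\top\Gamma|c|\le2\sum_{v\in C}\Gamma_{vv}c_v^2\le\frac43\sum_{v\in C}c_v^2.\qedhere
\]
\end{proof}

From now until the end of Section~\ref{sec:angles}, the graph $G$ is admissible. Let $V_1=V$ if $G=K_3$, and otherwise let $V_1$ be the set of vertices of degree at least three. Every vertex of $V_2=V\setminus V_1$ has degree at most two and has a neighbour in $V_1$. So $G[V_2]$ has maximum degree at most one, and we may partition $V_2$ into two independent sets $W_1$ and $W_2$. We also fix a triangle $abc$.

The referee chooses the even set by one of the following four rules, each with probability $1/4$.
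\begin{itemize}
\item[(T1)] Use a set with distribution $\mu_G$.
\item[(T2)] Let $U$ be a uniform subset of $V$. Independently of $U$ and of each other, put the vertices into $R_0,R_1,R_2,R_3$, each set being chosen with probability $1/4$, and let $R=R_1\cup R_2\cup R_3$. Use each of $U'$ and $U''$ with probability $1/4$, and each of $R_1',R_1'',R_2',R_2'',R_3',R_3'',R',R''$ with probability $1/16$.
\item[(T3)] Let $W$ be $W_1$ or $W_2$ with equal probability, and let $S$ be a uniform subset of $W$. Independently, let $T$ have distribution $\mu_{G[V_1]}$. Use each of $S$ and $T$ with probability $1/2$.
\item[(T4)] Use each of $\{a\}$, $\{b\}$, $\{c\}$ and $\{a,b,c\}$ with probability $1/4$.
\end{itemize}
All these sets are even. Rule (T4) is Mermin's form of the GHZ paradox~\cite{Mermin}, and McKague~\cite{McK} used odd cycles for the same purpose.

A \emph{qubit strategy} is a pair $(\psi,\alpha)$, where $\psi\in(\CC^2)^{\otimes V}$ is a unit vector and $\alpha\in[-\pi/4,\pi/4]^V$. Its observables are $A_v=X^{\alpha_v}$ and $B_v=Z^{\alpha_v}$. For $c\in\RR^V$, let $\Rot(c)=\exp(i\sum_vc_vY_v)$. For an even set $S$, let
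\begin{equation}\label{eq:Kalpha}
K_S^\alpha=(-1)^{e(S)}A_SB_{\Odd(S)}=K_S\Rot(-\eta_S\alpha),
\end{equation}
where the second equality follows from~\eqref{eq:KS}. This is a Hermitian involution.

For a unitary $M$, write $|M|_\psi=\|M\psi-\psi\|$. Then $|MM'|_\psi\le|M|_\psi+|M'|_\psi$ and $|M^{-1}|_\psi=|M|_\psi$. Let
\[
r(S)=|K_S^\alpha|_\psi\qquad\text{and}\qquad\nu(k)=|\Rot(4k\alpha)|_\psi\quad(k\in\mathbb Z^V).
\]
The players lose on the set $S$ with probability $r(S)^2/4$, and $\nu(k\pm k')\le\nu(k)+\nu(k')$.

\begin{lemma}\label{lem:comm}
For even sets $S$ and $T$, let $\omega(S,T)=\one_S\one_{\Odd(T)}-\one_T\one_{\Odd(S)}\in\mathbb Z^V$. Then $(K_S^\alpha K_T^\alpha)^2=\Rot(4\omega(S,T)\alpha)$, and hence $\nu(\omega(S,T))\le2r(S)+2r(T)$.
\end{lemma}

\begin{proof}
The tensor factor of $(K_S^\alpha K_T^\alpha)^2$ at $v$ is $(A_vB_v)^2$ if $v\in S\cap\Odd(T)$, it is $(B_vA_v)^2$ if $v\in T\cap\Odd(S)$, and it is the identity otherwise. Now apply~\eqref{eq:square}. The minus signs cancel, because $|S\cap\Odd(T)|$ and $|T\cap\Odd(S)|$ both have the parity of $\one_S^\top\A\one_T$.
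\end{proof}

\section{From even sets to angles}\label{sec:angles}

In this section we prove the following result.

\begin{theorem}\label{thm:qubit}
Let $(\psi,\alpha)$ be a qubit strategy that loses the game of Section~\ref{sec:game} with probability $\varepsilon$. Then $1-|\langle G|\psi\rangle|^2\le10^7\varepsilon$. Moreover, $\|A_PB_Q\psi-X_PZ_Q\psi\|^2\le4\cdot10^7\,t\varepsilon$ for all $P$, $Q$ and $t$ as in Theorem~\ref{thm:graph}.
\end{theorem}

Both inequalities are trivial if $\varepsilon\ge10^{-7}$, so we assume throughout the section that $\varepsilon<10^{-7}$. Let $\theta=4\sqrt\varepsilon$. Under each of the four rules the players lose with probability at most $4\varepsilon$. So the set $S$ chosen by any one rule satisfies
\begin{equation}\label{eq:theta}
\EE\,r(S)^2\le\theta^2.
\end{equation}
Write $\alpha=\beta+\delta$, where $\beta_v\in\{0,\pm\pi/4\}$ and $|\delta_v|\le\pi/8$ for all $v$. Let $s_j=\sum_{v\in V_j}\delta_v^2$ for $j=1,2$, and let $s=s_1+s_2$. The first two lemmas bound $s$.

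\begin{lemma}\label{lem:high}
We have $s_1\le46000\,\varepsilon$.
\end{lemma}

\begin{proof}
Consider the random sets of (T2). Denote the eight sets $R_1',R_1'',\dots,R',R''$, in this order, by $T_1,\dots,T_8$. Let $\sigma_1=\dots=\sigma_6=1$ and $\sigma_7=\sigma_8=-1$. Over the integers we have $\sum_j\sigma_j\one_{T_j}=0$. Define
\[
k=\sum_{j=1}^8\sigma_j\one_{\Odd(T_j)}\in\mathbb Z^V\qquad\text{and}\qquad J=\{v\in V_1:k_v=2\}.
\]

We claim that $\Pr(v\in J)\ge3/32$ for every $v\in V_1$. Suppose first that $v$ has degree $d\ge3$. If $v$ belongs to each of $\Odd(R_1)$, $\Odd(R_2)$ and $\Odd(R_3)$, then it also belongs to $\Odd(R)$. In each of the four partitions, $v$ then has an odd number of neighbours in exactly one part, and so $k_v=3-1=2$. Expanding the indicators of the three parity conditions shows that this event has probability
\[
\frac18\sum_{j=0}^3(-1)^j\binom3j\Bigl(1-\frac j2\Bigr)^d=\frac18\Bigl(1-\frac{3+(-1)^d}{2^d}\Bigr)\ge\frac3{32}.
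\]
If $G=K_3$, then with probability $6/64$ the sets $R_1,R_2,R_3$ are the three singletons. The only partition of $V$ into two even sets is $\{V,\emptyset\}$, and $\Odd(V)=\emptyset$, so again $k_v=2$. The claim follows.

For every even set $S$ we have $\sum_j\sigma_j\omega(S,T_j)=\one_Sk$, since the terms containing $\one_{\Odd(S)}$ cancel. Adding these identities for $S=U'$ and $S=U''$ and applying Lemma~\ref{lem:comm}, we obtain
\[
\nu(\one_Uk)\le64\Bigl(\frac{r(U')+r(U'')}4+\frac1{16}\sum_{j=1}^8r(T_j)\Bigr).
\]
The weights in the bracket are those of (T2). So convexity and~\eqref{eq:theta} give $\EE\,\nu(\one_Uk)^2\le4096\theta^2$.

On the other hand, $U$ is uniform and independent of $k$. For fixed $k$, the operator
\[
\EE_U\Rot(4\one_Uk\alpha)=\bigotimes_{v\in V}\frac{I+e^{4ik_v\alpha_vY}}2
\]
has norm $\prod_v|\cos2k_v\alpha_v|\le\prod_{v\in J}\cos4\delta_v$. Since $|M|_\psi^2=2-2\operatorname{Re}\bra\psi M\ket\psi$, it follows from~\eqref{eq:cos} that $\EE\,\nu(\one_Uk)^2\ge\frac3{16}(1-e^{-8s_1})$. Therefore
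\[
1-e^{-8s_1}\le\tfrac{16}3\cdot4096\theta^2\le350000\,\varepsilon<0.035.
\]
As $-\ln(1-x)\le x/(1-x)$ for $0\le x<1$, we conclude that $s_1\le350000\,\varepsilon/(8\cdot0.965)\le46000\,\varepsilon$.
\end{proof}

The operators $\Rot(c)$ are diagonal in the common eigenbasis $\{\ket y:y\in\{\pm1\}^V\}$ of the operators $Y_v$, where $Y_v\ket y=y_v\ket y$. Let $\varphi(y)=|\langle y|\psi\rangle|$. Then
\begin{equation}\label{eq:diag}
|\Rot(c)|_\psi^2=\sum_y\varphi(y)^2\,\bigl|e^{i\sum_vc_vy_v}-1\bigr|^2.
\end{equation}

\begin{lemma}\label{lem:low}
We have $s_2\le250000\,\varepsilon$, and hence $s\le300000\,\varepsilon$.
\end{lemma}

\begin{proof}
Let $W$, $S$ and $T$ be as in (T3), and choose $y$ independently of them with probability $\varphi(y)^2$. For a random variable $F$, write $\|F\|_2=(\EE|F|^2)^{1/2}$. Let
\[
L=8\sum_{v\in S\cap\Odd(T)}\delta_vy_v\qquad\text{and}\qquad L'=8\sum_{u\in T\cap\Odd(S)}\delta_uy_u,
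\]
and let $\bar L$ be the conditional expectation of $L'$ given $(W,T,y)$. Since $8\beta_v$ is a multiple of $2\pi$ for every $v$, equation~\eqref{eq:diag}, Lemma~\ref{lem:comm} and~\eqref{eq:theta} give
\[
\|e^{iL}-e^{iL'}\|_2=\|\nu(2\omega(S,T))\|_2\le\|4r(S)+4r(T)\|_2\le8\theta.
\]

Condition on $(W,T,y)$. For $u\in T$, the event $u\in\Odd(S)$ is impossible if $N(u)\cap W$ is empty, and has probability $1/2$ otherwise. Two such events are independent unless the corresponding sets $N(u)\cap W$ coincide. A non-empty set arises from at most two vertices $u$, because the vertices of $W$ have degree at most two. Hence the conditional variance of $L'$ is at most $64\cdot\frac14\cdot2\sum_{u\in T}\delta_u^2$. By Theorem~\ref{thm:law}(a) and Lemma~\ref{lem:high}, we get $\|L'-\bar L\|_2\le(32s_1/3)^{1/2}\le701\sqrt\varepsilon$. Consequently,
\[
\|e^{iL}-e^{i\bar L}\|_2\le8\theta+701\sqrt\varepsilon=733\sqrt\varepsilon.
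\]

Given $(W,T,y)$, the number $\bar L$ is constant, and the conditional expectation of $e^{iL}$ has absolute value $\prod_{v\in W\cap\Odd(T)}\cos4\delta_v$. Every $v\in V_2$ has a neighbour in $V_1$, so by Theorem~\ref{thm:law}(b) it belongs to $W\cap\Odd(T)$ with probability at least $1/6$. Now~\eqref{eq:cos} gives $\|e^{iL}-e^{i\bar L}\|_2^2\ge\frac13(1-e^{-8s_2})$. Thus
\[
1-e^{-8s_2}\le3\cdot733^2\varepsilon\le1620000\,\varepsilon<0.162,
\]
and so $s_2\le1620000\,\varepsilon/(8\cdot0.838)\le250000\,\varepsilon$.
\end{proof}

We would like to replace $\alpha$ by $\beta$. In operator norm this may cost $\sum_v|\delta_v|$, which is not bounded in terms of $s$. The next lemma shows that on the vector $\psi$, rotations in different twin classes add up like orthogonal vectors.

\begin{lemma}\label{lem:rot}
There is a real function $\bar\varphi$ on $\{\pm1\}^V$ with $\sum_y\bar\varphi(y)^2\le1$ such that, for every $c\in\RR^V$,
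\[
|\Rot(c)|_\psi\le\sqrt3\,\theta+\Bigl(\sum_y\bar\varphi(y)^2\sum_C\Bigl(\sum_{v\in C}c_vy_v\Bigr)^2\Bigr)^{1/2},
\]
where $C$ runs over the twin classes.
\end{lemma}

\begin{proof}
For $S\subseteq V$, let $\tau_S$ act on functions of $y$ by changing the signs of the coordinates in the support of $(\A+I)\one_S$. This is a unitary representation of the group of subsets of $V$. Let $\bar\varphi$ be the projection of $\varphi$ onto the invariant functions.

Each of $X^{\alpha_v}$ and $Z^{\alpha_v}$ exchanges the two eigenvectors of $Y$, up to phases. So for even $S$ we have $|\bra yK_S^\alpha\ket\psi|=(\tau_S\varphi)(y)$, and hence $\|\tau_S\varphi-\varphi\|\le r(S)$. Lemma~\ref{lem:gap} and~\eqref{eq:theta} for (T1) now give $2\|\varphi-\bar\varphi\|\le\sqrt3\,\theta$. By~\eqref{eq:diag} and the inequality $|e^{ix}-1|\le\min\{2,|x|\}$,
\[
|\Rot(c)|_\psi\le2\|\varphi-\bar\varphi\|+\Bigl(\sum_y\bar\varphi(y)^2\Bigl(\sum_{v\in V}c_vy_v\Bigr)^2\Bigr)^{1/2}.
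\]
If $u$ and $v$ lie in different twin classes, then their rows in $\A+I$ differ. So some $\tau_S$ changes the sign of exactly one of $y_u$ and $y_v$, and the invariance of $\bar\varphi$ gives $\sum_y\bar\varphi(y)^2y_uy_v=0$. The lemma follows by expanding the square.
\end{proof}

\begin{lemma}\label{lem:round}
If $S$ has distribution $\mu_G$, then $\EE|K_S^\beta|_\psi^2\le420000\,\varepsilon$.
\end{lemma}

\begin{proof}
By~\eqref{eq:Kalpha} we have $K_S^\beta=K_S^\alpha\Rot(\eta_S\delta)$, and so $|K_S^\beta|_\psi\le r(S)+|\Rot(\eta_S\delta)|_\psi$. For every $y$, Lemma~\ref{lem:twins} gives
\[
\EE\sum_C\Bigl(\sum_{v\in C}\eta_S(v)\delta_vy_v\Bigr)^2\le\frac43s.
\]
By~\eqref{eq:theta}, Lemmas~\ref{lem:low} and~\ref{lem:rot}, and Minkowski's inequality,
\[
\bigl(\EE|K_S^\beta|_\psi^2\bigr)^{1/2}\le(1+\sqrt3)\theta+(4s/3)^{1/2}\le(11+633)\sqrt\varepsilon,
\]
and $644^2<420000$.
\end{proof}

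\begin{lemma}\label{lem:zero}
We have $\beta=0$.
\end{lemma}

\begin{proof}
Let $D=\{v:\beta_v\ne0\}$. We first show that the vertex $b$ of the triangle is not in $D$. Consider the product
\[
M=K_{\{a\}}^\alpha K_{\{b\}}^\alpha K_{\{c\}}^\alpha K_{\{a,b,c\}}^\alpha.
\]
At a vertex $v$ outside the triangle, its tensor factor is an even power of $B_v$. The factors at $a$ and $c$ are $A_aB_aB_aA_a=I$ and $B_cB_cA_cA_c=I$, the factor at $b$ is $(B_bA_b)^2$, and the overall sign is $(-1)^3$. So $M=e^{-4i\alpha_bY_b}$ by~\eqref{eq:square}. By~\eqref{eq:theta} for (T4),
\[
2|\sin2\alpha_b|=|M|_\psi\le4\theta<\sqrt2.
\]
Thus $|\alpha_b|<\pi/8$, and $b\notin D$.

Suppose that $D\ne\emptyset$. Let $\A'$ be the adjacency matrix of the spanning subgraph formed by the edges between $D$ and $V\setminus D$. As $G$ is connected, $\A'\ne0$. For even sets $S$ and $T$, Lemma~\ref{lem:comm} with $\beta$ in place of $\alpha$, together with $e^{\pm i\pi Y}=-I$, gives
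\[
(K_S^\beta K_T^\beta)^2=(-1)^{|D\cap S\cap\Odd(T)|+|D\cap T\cap\Odd(S)|}I=(-1)^{\one_S^\top\A'\one_T}I.
\]
For the last equality, note that modulo $2$ an ordered pair $(u,v)\in S\times T$ of adjacent vertices contributes $|D\cap\{u,v\}|$ to the exponent.

Let $S$ and $T$ be independent with distribution $\mu_G$. By Theorem~\ref{thm:law}(b) applied to a non-zero row of $\A'$, we have $\A'\one_T\ne0$ with probability at least $1/3$. By a second application, $\one_S^\top\A'\one_T=1$ with probability at least $1/9$. In this event the involutions $K_S^\beta$ and $K_T^\beta$ anticommute, so their sum has norm $\sqrt2$, and
\[
|K_S^\beta|_\psi^2+|K_T^\beta|_\psi^2=4-2\bra\psi(K_S^\beta+K_T^\beta)\ket\psi\ge4-2\sqrt2>1.
\]
Hence $\EE|K_S^\beta|_\psi^2\ge1/18$. This contradicts Lemma~\ref{lem:round}, because $420000\,\varepsilon<0.042$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qubit}]
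By Lemma~\ref{lem:zero} we have $K_S^\beta=K_S$ and $\alpha=\delta$. The map $S\mapsto K_S$ is a unitary representation whose invariant vectors are the multiples of $\ket G$. So Lemmas~\ref{lem:gap} and~\ref{lem:round} give
\[
1-|\langle G|\psi\rangle|^2\le\tfrac34\cdot420000\,\varepsilon\le10^7\varepsilon.
\]
Next, $A_PB_Q=X_PZ_Q\Rot(c)$, where $c=(\one_Q-\one_P)\delta$ has at most $t$ non-zero entries in each twin class. By Lemma~\ref{lem:rot} and the Cauchy--Schwarz inequality,
\[
\|A_PB_Q\psi-X_PZ_Q\psi\|=|\Rot(c)|_\psi\le\sqrt3\,\theta+\sqrt{ts}\le555\sqrt{t\varepsilon},
\]
which implies the second assertion.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:bell} and~\ref{thm:graph}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
We use the game of Section~\ref{sec:game}. Let $\Phi_v$ be the isometry given by Lemma~\ref{lem:jordan} for $A_v$ and $B_v$. Write
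\[
\Phi\Psi=\sum_j\sqrt{p_j}\,\psi_j\otimes\ket j,
\]
where the index $j$ specifies a basis vector of $H_0$ and of every $H'_v$, the vectors $\psi_j\in(\CC^2)^{\otimes V}$ have norm $1$, and $\sum_jp_j=1$. Each $j$ determines a vector of angles, and hence a qubit strategy with state $\psi_j$. If this strategy loses with probability $\varepsilon_j$, then $\varepsilon=\sum_jp_j\varepsilon_j$ by Lemma~\ref{lem:jordan}. In the same way, the two squared norms in the theorem are the averages, with weights $p_j$, of the corresponding quantities for the qubit strategies. The bounds of Theorem~\ref{thm:qubit} are linear in $\varepsilon_j$, so averaging them gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Local Clifford unitaries preserve extractability and take Pauli measurements to Pauli measurements. By (G1)--(G3) and Lemma~\ref{lem:admissible}, we may therefore assume that $\xi=\ket G$, where each component of $G$ is admissible or a single vertex. The player at an isolated vertex can be ignored, since the channel $\Lambda_v$ can prepare the required qubit. The referee plays the game of Section~\ref{sec:game} independently on the remaining components $G_1,\dots,G_m$, and the players win if they win on all of them. Property (i) follows from~\eqref{eq:KS}.

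For (ii), we first fix a vector $\alpha$ of angles. Let $\Omega_h=\EE(I+K_S^\alpha)/2$ be the operator that gives the winning probability on $G_h$, and let $\Pi_h=\ket{G_h}\bra{G_h}$. Theorem~\ref{thm:qubit} holds for every unit vector, so $0\preceq\Omega_h\preceq I-10^{-7}(I-\Pi_h)$. It follows that
\[
\bigotimes_h\Omega_h\preceq\bigotimes_h\bigl(I-10^{-7}(I-\Pi_h)\bigr)\preceq I-10^{-7}\Bigl(I-\bigotimes_h\Pi_h\Bigr).
\]
Thus the first assertion of Theorem~\ref{thm:qubit} also holds for the combined game.

Now consider an arbitrary strategy. By Naimark's theorem, its measurements become projective after each player attaches a local ancilla, and its state can be purified on a space $H_0$. Let $\Lambda_v$ attach the ancilla, apply the isometry of Lemma~\ref{lem:jordan}, and discard everything but the qubit. Averaging over the indices $j$ as in the previous proof shows that the resulting state has fidelity at least $1-10^7\varepsilon$ with $\ket G$.
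\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:copies}]
Let $\varepsilon_j$ be the probability of losing round $j$. Theorem~\ref{thm:main} gives $\sum_j\varepsilon_j\ge10^{-7}\lambda N$, and so $\prod_j(1-\varepsilon_j)\le\exp(-10^{-7}\lambda N)\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bell}]
After single-qubit unitaries we may assume that each Bell pair is a singlet. The new strategy chooses one of the $k$ pairs uniformly at random and replaces it with Bell's local model~\cite{Bell}. That is, the two players of this pair share a uniformly random unit vector $z\in\RR^3$. Instead of measuring along Bloch vectors $u$ and $u'$, they use the outcomes $\operatorname{sgn}(u\cdot z)$ and $-\operatorname{sgn}(u'\cdot z)$. Since there are finitely many questions, finitely many shared classical values suffice for this. Given the chosen pair, its two players hold a separable state, which has fidelity at most $1/2$ with the singlet after any local channels. Hence $\Xi(\rho,\xi)\le1/2$.

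Fix the questions, and let $\gamma\in[0,\pi]$ be the angle between the two Bloch vectors of the $j$th pair. In both models the outcomes are unbiased signs. They agree with probability $\sin^2(\gamma/2)$ for the singlet and $\gamma/\pi$ for the local model. Let $L_j$ be the likelihood ratio of the local model with respect to the singlet. Under the original strategy, $\EE L_j=1$ and
\[
\EE L_j^2=\frac{(\gamma/\pi)^2}{\sin^2(\gamma/2)}+\frac{(1-\gamma/\pi)^2}{\cos^2(\gamma/2)}\le2,
\]
because $\sin x\ge2x/\pi$ on $[0,\pi/2]$; if $\gamma\in\{0,\pi\}$, the term $0/0$ is omitted. The variables $L_1,\dots,L_k$ are independent, and the likelihood ratio of all outcomes of the new strategy is $L=(L_1+\dots+L_k)/k$. So the total variation distance between the two distributions of outcomes is
\[
\tfrac12\EE|L-1|\le\tfrac12(\operatorname{Var}L)^{1/2}\le\frac1{2\sqrt k}.
\]
As this holds for all questions, the winning probabilities differ by at most the same amount.
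\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The distribution $\mu_G$ is defined in~\cite{AGGZ} by a recursion of exponential size. At the cost of a larger absolute constant in Theorem~\ref{thm:main}, the referee can run in polynomial time. Lemma~\ref{lem:admissible} needs at most $\binom n2$ local complementations, and the partitions of Theorem~\ref{thm:gallai} can be found by Gaussian elimination. So it remains to replace $\mu_G$.

Take a uniform set $R$, and choose $R'$ or $R''$ with equal probability to obtain a set $S_0$. Then, for each twin class contained in $S_0\cup\Odd(S_0)$, take the symmetric difference with an independent uniformly chosen subset of the class of even size. The resulting set $S$ satisfies $(\A+I)\one_S=(\A+I)\one_{S_0}$ and lies in the support of this vector, so it is even. For non-empty $U$, the size of $S_0\cap U$ is odd with probability at least $1/4$, and the second step either preserves this parity or makes it a fair bit. So the lower bound in Theorem~\ref{thm:law}(b) holds with $1/8$. In a twin class with at least three vertices we have $\EE\,\eta_S(u)\eta_S(v)=0$ for $u\ne v$, so Lemma~\ref{lem:twins} holds with $2$ in place of $4/3$. Apart from these two properties we used only an upper bound on $\Pr(u\in T)$ in Lemma~\ref{lem:low}, where the bound $1$ suffices.

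Our games certify two Pauli measurements per player. A device-independent verification of measurement-based computation from a constant number of copies would also require adaptive non-Pauli measurements, which we have not treated. For qudits, the reduction by Jordan's lemma is not available.

Finally, the constant $10^7$ is too large for experiments, and most of it is lost in Lemma~\ref{lem:high}. With trusted Pauli measurements the best constant for entangled stabilizer states is $3/2$~\cite{DHZ,Opt}.

\begin{question}
What is the smallest constant that can replace $10^7$ in Theorem~\ref{thm:main}? Does a bound independent of $n$ hold for stabilizer states of qudits of a fixed odd prime dimension?
\end{question}

\end{document}
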